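\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbW}{{\mathbb W}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\Sig}{\Sigma}

\begin{document}
\title[Strong invariance principles for signatures]{Strong invariance principles for signatures under minimal moment and dependence conditions}
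\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F15; Secondary: 60F17, 60L20, 60G10}
\keywords{signatures, strong approximations, variational norms, projective conditions, mixing, law of iterated logarithm}

\begin{abstract}
We couple the normalized iterated sums $\bbS_N^{(\nu)}$ of a centered stationary vector sequence with iterated integrals of one Brownian motion, for all orders $\nu$ at once. For an ergodic sequence, a finite second moment and any one of the Maxwell--Woodroofe, Hannan or Dedecker--Rio conditions give an error in $p/\nu$-variation, $p>2$, which is $o((\log\log N)^{\nu/2})$ almost surely and $o(1)$ in probability. Along the grid, the almost sure bound persists at the critical value $p=2$. The law of iterated logarithm and the almost sure central limit theorem for signatures follow. With $2+\delta$ moments and mild polynomial mixing the error is $O(N^{-\ve})$, with $\ve$ independent of $\nu$. A Gaussian example shows that our summability conditions cannot be relaxed, even when the ordinary sums are known to satisfy the invariance principle.
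\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\xi(k)$, $k\in\bbZ$, be a stationary sequence of centered random vectors in $\bbR^d$. Its signature is the collection of iterated sums
\[
\Sig^{(\nu)}(u,v)=\sum_{[u]\le k_1<\dots<k_\nu<[v]}\xi(k_1)\otimes\cdots\otimes\xi(k_\nu),\qquad \nu\ge1,
\]
which we normalize as $\bbS_N^{(\nu)}(s,t)=N^{-\nu/2}\Sig^{(\nu)}(Ns,Nt)$. For bounded $\phi$-mixing sequences, Friz and Kifer \cite{FK} constructed a Brownian motion whose corrected iterated integrals $\bbW_N^{(\nu)}$ satisfy
\begin{equation}\label{1.1}
\|\bbS_N^{(\nu)}-\bbW_N^{(\nu)}\|_{p/\nu,[0,T]}=O(N^{-\ve})\quad\text{almost surely (a.s.)}
\end{equation}
in the variational norm with $2<p<3$. Kifer \cite[Theorem 2.1]{Ki} extended this to unbounded sequences and general mixing coefficients, and gave a moment version in \cite{Ki23}. His theorem requires moments of a large order $4M$ and quadratic decay of a mixing coefficient measured in $L^{4M}$. It covers the orders $\nu\le\nu(M)$, and its exponent $\ve$ decreases roughly like $(\nu!)^{-2}$.

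Ordinary sums need much less. Strassen's invariance principle holds with two moments under the strong mixing condition of Doukhan, Massart and Rio \cite{DMR,Rio}, and under the projective conditions of Hannan \cite{Han} and of Maxwell and Woodroofe \cite{MW}, as shown by Cuny \cite{Cu1,Cu2}. Recent results on optimal rates for sums under higher moments can be found in \cite{LW}. For iterated sums, weak convergence is known in a number of settings (see \cite{CFKMZ,DOP,EFO}), and a law of iterated logarithm for independent increments on nilpotent groups is proved in \cite{CD}. We know of no earlier strong approximation of multidimensional signatures under second moments.

In this paper we show that the classical hypotheses for sums suffice for the whole signature. Theorem \ref{thm1} strengthens Kifer's theorem directly: (\ref{1.1}) holds for all $\nu$, with one exponent, under $2+\delta$ moments and much slower mixing. Theorem \ref{thm2}, our main result, removes the margin $\delta$. It assumes two moments and one of three projective conditions, gives the optimal Strassen-type error at every order, and includes the critical variation $p=2$. One could hope to go further and deduce the approximation of signatures from the approximation of sums alone. Theorem \ref{thm3} shows that this fails immediately beyond our conditions. We work in discrete time, and we do not determine the best $\ve$ in (\ref{1.1}).

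With two moments Kolmogorov's criterion, which is used in \cite{FK,Ki}, is not available. We measure time instead by the ergodic sums of an integrable function, and show that on this clock the first two levels of the signature have Gaussian tails in the homogeneous norm. The main step is a pathwise decomposition of the second level (Lemma \ref{lem:atoms}). It allows the transfer function in Gordin's martingale decomposition \cite{Go} to have no moments at all. The passage to the critical variation adapts the division into good and bad intervals used by Taylor \cite{Ta} and by Lewko and Lewko \cite{LL}. The coupling by slowly growing blocks follows ideas of Major \cite{Ma} and Berger \cite{Be}.

The results are stated in Section \ref{sec2}. Section \ref{sec3} collects general estimates, and Section \ref{sec4} bounds the variational norms. In Section \ref{sec5} we relate these bounds to projective and mixing conditions. The two approximation theorems are proved in Sections \ref{sec6} and \ref{sec7}, and the counterexample is built in Section \ref{sec8}.

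\section{Preliminaries and main results}\label{sec2}
\subsection{The setup}
We write $|\cdot|$ for the Euclidean norm of a tensor and $\|Y\|_a=(E|Y|^a)^{1/a}$. The existence of the limits
\begin{equation}\label{2.1}
\vs=\lim_{n\to\infty}n^{-1}E\,\Sig^{(1)}(0,n)^{\otimes2},\qquad \Gamma=\lim_{n\to\infty}n^{-1}E\,\Sig^{(2)}(0,n)
\end{equation}
will be part of our assertions. Note that $\Gamma=\sum_{l\ge1}E\,\xi(0)\otimes\xi(l)$ when this series converges. Given a Brownian motion $\cW$ with covariance matrix $\vs$, put $\fW^{(-1)}=0$, $\fW^{(0)}=1$ and, with It\^o integrals,
\[
\fW^{(\nu)}(s,t)=\int_s^t\fW^{(\nu-1)}(s,v)\otimes d\cW(v)+\int_s^t\fW^{(\nu-2)}(s,v)\otimes\Gamma\,dv .
\]
Then $\bbW_N^{(\nu)}(s,t)=N^{-\nu/2}\fW^{(\nu)}(Ns,Nt)$ are the processes of \cite{Ki}. Fix an integer $T\ge1$. For $p>2$ the error in (\ref{1.1}) is
\[
\cE_N(\nu,p)=\sup_{0=t_0<\dots<t_m=T}\Big(\sum_i|(\bbS_N^{(\nu)}-\bbW_N^{(\nu)})(t_i,t_{i+1})|^{p/\nu}\Big)^{\nu/p}.
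\]
Brownian paths have infinite $2$-variation, so we define $\cE_N(\nu,2)$ by the same formula with all $t_i$ in the grid $N^{-1}\bbZ$. A \emph{coupling} is a realization of the sequence $\xi$ and of $\cW$ on one probability space.

Let $\cF_{m,n}$, $-\infty\le m\le n\le\infty$, be $\sigma$-algebras which increase with the interval $[m,n]$. As in \cite{Ki}, set
\begin{gather*}
\varpi_{b,a}(n)=\sup_{k\ge0}\,\sup\{\|E(g|\cF_{-\infty,k})-Eg\|_a:\ g\in L^b(\cF_{k+n,\infty}),\ \|g\|_b\le1\},\\
\beta(a,n)=\sup_{k\ge0}\|\xi(k)-E(\xi(k)|\cF_{k-n,k+n})\|_a .
\end{gather*}
The usual mixing coefficients are $\alpha=\frac14\varpi_{\infty,1}$ and $\rho=\varpi_{2,2}$.

\subsection{Polynomial rates}
\begin{theorem}\label{thm1}
Suppose that for some $\delta>0$ and $q>2$,
\begin{gather}
\alpha(n)=O(n^{-\delta}),\qquad \beta(1,n)=O(n^{-1/2-\delta}),\label{2.2}\\
\|\Sig^{(1)}(0,n)\|_q=O(\sqrt n).\label{2.3}
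\end{gather}
Then the limits (\ref{2.1}) exist, and there are a coupling and constants $c>0$, $r>2$ such that for all $\nu\ge1$ and $p>2$, with $\ve=c(\frac12-\frac1p)$,
\begin{equation}\label{2.4}
\cE_N(\nu,p)=O(N^{-\ve})\ \text{ a.s.}\qquad\text{and}\qquad\|\cE_N(\nu,p)\|_{r/\nu}=O(N^{-\ve}).
\end{equation}
\end{theorem}

Taking $\nu=1$ in (\ref{2.4}) gives (\ref{2.3}) with $q=r$. Thus, under (\ref{2.2}), the validity of (\ref{2.3}) for some $q>2$ is necessary and sufficient for the conclusion. It can be checked as follows.

\begin{proposition}\label{prop:mix}
Let $\xi(0)\in L^K$ for some $K>2$, and let $\beta(2,n)=O(n^{-1/2-\delta})$. If either $\varpi_{K,2}(n)=O(n^{-1/2-\delta})$ or $\rho(n)=O(n^{-\delta})$, then the hypotheses of Theorem \ref{thm1} hold.
\end{proposition}

The hypothesis (2.4) of \cite{Ki}, already with $M=1$, gives $\xi(0)\in L^K$ with $K\ge4$, $\beta(2,n)=O(n^{-4})$ and $\varpi_{K,2}(n)=O(n^{-2})$. So Theorem \ref{thm1} applies to every sequence considered in \cite[Theorem 2.1]{Ki}. Since $\varpi_{K,2}\le C\alpha^{1/2-1/K}$, the mixing assumption of the proposition holds if $\alpha(n)=O(n^{-a})$ with $a>K/(K-2)$. This is the threshold for the central limit theorem itself \cite{DMR}.

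\subsection{Finite second moments}
Now let $\vt$ be an invertible ergodic measure preserving transformation, and let $\xi(k)=\xi\circ\vt^k$ with $\xi\in L^2$ and $E\xi=0$. Let $\cG_k=\vt^{-k}\cG_0$ be an increasing filtration. Put $\Pi_k=E(\cdot|\cG_{k+1})-E(\cdot|\cG_k)$ and, writing $S=\Sig^{(1)}$,
\[
\Delta(n)=\|E(S(0,n)|\cG_0)\|_2+\|S(0,n)-E(S(0,n)|\cG_n)\|_2 .
\]
We consider three conditions.
\begin{itemize}
\item[(MW)] $\sum_{j\ge0}2^{-j/2}\Delta(2^j)<\infty$.
\item[(H)] $\xi=\sum_{k\in\bbZ}\Pi_k\xi$ and $\sum_{k\in\bbZ}\|\Pi_k\xi\|_2<\infty$.
\item[(DR)] $\xi$ is $\cG_1$-measurable and $\sup_nE|\xi_i\,E(S_i(0,n)|\cG_1)|<\infty$ for each coordinate $i$.
\end{itemize}
The first two are the nonadapted forms of the conditions of \cite{MW} and \cite{Han}. The third is the condition of Dedecker and Rio \cite{DR}, with boundedness in $L^1$ in place of convergence.

\begin{theorem}\label{thm2}
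Assume (MW), (H) or (DR). Then the limits (\ref{2.1}) exist, and there is a coupling with the following properties for every $\nu\ge1$.

(a) For all $p\ge2$, $\ \cE_N(\nu,p)=o((\log\log N)^{\nu/2})$ a.s.

(b) For all $p>2$, $\ \cE_N(\nu,p)\to0$ in probability, and
\[
\frac1{\log N}\sum_{n\le N}\frac{\min(\cE_n(\nu,p),1)}n\to0\quad\text{a.s.}
\]
\end{theorem}

\begin{corollary}\label{cor:mix}
Suppose that $\vt^{-1}\cF_{m,n}=\cF_{m+1,n+1}$. The conclusions of Theorem \ref{thm2} hold in each of the following cases.
\begin{itemize}
\item[(i)] $\xi\in L^K$ for some $K\ge2$, and $\sum_n n^{-1/2}(\varpi_{K,2}(n)+\beta(2,n))<\infty$.
\item[(ii)] $\sum_n\rho(2^n)<\infty$ and $\sum_n n^{-1/2}\beta(2,n)<\infty$.
\item[(iii)] $\xi$ is $\cF_{0,0}$-measurable and $\sum_n\int_0^{\alpha(n)}Q^2(u)\,du<\infty$, where $Q$ is the generalized inverse of $t\mapsto P\{|\xi|>t\}$.
\end{itemize}
\end{corollary}

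For the $\phi$- and $\psi$-mixing dynamical systems listed in \cite[Section 2.1]{Ki}, case (ii) admits every square integrable observable with $\sum n^{-1/2}\beta(2,n)<\infty$.

\subsection{Law of iterated logarithm and almost sure central limit theorem}
\begin{corollary}\label{cor:lil}
Under the assumptions of Theorem \ref{thm2}, let $\nu\ge1$ and $T=1$.

(a) With probability one, the paths $t\mapsto(2\tau\log\log\tau)^{-\nu/2}\Sig^{(\nu)}(0,t\tau)$ are relatively compact in the supremum norm as $\tau\to\infty$. Their limit set consists of the paths
\[
t\mapsto\int_{0<t_1<\dots<t_\nu<t}\vs^{1/2}h(t_1)\otimes\cdots\otimes\vs^{1/2}h(t_\nu)\,dt_1\cdots dt_\nu,\qquad\int_0^1|h|^2\le1 .
\]

(b) For every bounded functional $F$ which is Lipschitz in the supremum norm,
\[
\frac1{\log N}\sum_{n\le N}\frac1nF(\bbS_n^{(\nu)}(0,\cdot))\to EF(\bbW_1^{(\nu)}(0,\cdot))\quad\text{a.s.}
\]
\end{corollary}

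Indeed, both statements are known with $\fW^{(\nu)}$ in place of $\Sig^{(\nu)}$ (see \cite{Ba} and \cite[Sections 7.2 and 8]{Ki}), and Theorem \ref{thm2} transfers them.

\subsection{Optimality}
Already for independent variables and $\nu=1$, a finite variance is necessary in Theorem \ref{thm2}, and the rate in (a) cannot be improved \cite{Ma}. Nor can one take $p<2$ on the grid. If the law of $\xi$ is not that of $\cW(1)$, then by the ergodic theorem the finest partition gives an error of order at least $N^{1/p-1/2}$. Condition (iii) is essentially sharp for sums \cite{DMR,Rio}. The next result exhibits an obstruction which sums do not detect.

\begin{theorem}\label{thm3}
Let $\epsilon(n)$ decrease to $0$ with $\sum\epsilon(n)/n=\infty$. There is a centered stationary Gaussian sequence in $\bbR^2$, with $\cF_{m,n}$ generated by i.i.d.\ variables, such that:
\begin{itemize}
\item[(i)] $\beta(a,n)=O(\epsilon(n)/\sqrt n)$ and $\|\Sig^{(1)}(0,n)\|_a=O(\sqrt n)$ for all $a<\infty$;
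\item[(ii)] for some Brownian motion $\cW$, $\max_{k\le N}|\Sig^{(1)}(0,k)-\cW(k)|$ is $o(\sqrt N)$ in probability and $o(\sqrt{N\log\log N})$ a.s.;
\item[(iii)] no subsequence of $\bbS_N^{(2)}(0,1)$ is tight.
\end{itemize}
\end{theorem}

So the series condition on $\beta$ in Corollary \ref{cor:mix} and the exponent $1/2$ in (\ref{2.2}) are optimal. The example also has $\|\Pi_{-n}\xi\|_2=O(\epsilon(n)/n)$ and, for slowly varying $\epsilon$, $\Delta(n)=O(\epsilon(n)\sqrt n)$. Hence (H) and (MW) are optimal in the same sense.

\section{Auxiliary estimates}\label{sec3}
\subsection{Notation}
The letters $C,c$ denote positive constants which may change from line to line. Unscaled times are integers from now on, and $X(I)=X(s,t)$ for $I=[s,t]$. We write $V_r(X;I)$ for the $r$-variation of $X$ over partitions of $I$ by integer points, $V_\infty(X;I)=\max_{J\subset I}|X(J)|$, and $V_r(X;N)=V_r(X;[0,N])$. These quantities decrease in $r$, and
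\begin{equation}\label{interp}
V_r\le V_{r'}^{r'/r}V_\infty^{1-r'/r},\qquad r'<r .
\end{equation}
For vector sequences $x,y$ put
\[
S^x(s,t)=\sum_{s\le k<t}x_k,\quad S^{x,y}(s,t)=\sum_{s\le k<l<t}x_k\otimes y_l,\quad \cN^x=\max(|S^x|,|S^{x,x}|^{1/2}).
\]
A function $x$ is identified with the sequence $x\circ\vt^k$. Both $\Sig$ (with $\Sig^{(0)}=1$) and $\fW$ satisfy Chen's relation
\[
X^{(\nu)}(s,t)=\sum_{j=0}^\nu X^{(j)}(s,u)\otimes X^{(\nu-j)}(u,t),\qquad s\le u\le t .
\]
It implies that $\cN^x(I)$, and hence $V_p(\cN^x;I)$, is subadditive over adjacent intervals.

Every interval is the union of its maximal dyadic subintervals, and at most two of these have any given length. If $J$ is dyadic and $J'_\pm$ denote the halves of $J'$, then
\begin{equation}\label{dyad}
S^{x,y}(J)=\sum_{J'\subset J\text{ dyadic},\ |J'|\ge2}S^x(J'_-)\otimes S^y(J'_+).
\end{equation}

\subsection{Reduction to two levels and to dyadic horizons}
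Fix $\nu$ and $p>2$, and let $\theta=\frac12(\frac12+\frac1p)$. By Kolmogorov's criterion for multiplicative functionals (see \cite[Section 3.1]{Ki}), $|\bbW_N^{(j)}(s,t)|\le K_N(t-s)^{j\theta}$ on $[0,T]$ for $j\le\nu$. Here $K_N\ge1$ has all moments, and its law does not depend on $N$.

\begin{lemma}\label{lem:grid}
$\cE_N(\nu,p)\le CN^{-\nu/2}V_{p/\nu}(\Sig^{(\nu)}-\fW^{(\nu)};NT)+CK_N^2N^{-(\theta-1/p)}$.
\end{lemma}
\begin{proof}
Round $s,t$ down to grid points $s',t'$. This does not change $\bbS_N^{(\nu)}$. If $t-s\ge1/N$, then by Chen's relation it changes $\bbW_N^{(\nu)}$ by at most $CK_N^2N^{-\theta}(t-s)^{(\nu-1)\theta}$. Otherwise we bound the two values separately. In both cases the change is at most
\[
CK_N^2N^{-(\theta-1/p)}\big((t-s)+(t'-s')\big)^{\nu/p},
\]
and it remains to sum over a partition.
\end{proof}

Since $K_N=O(N^\eta)$ a.s.\ for every $\eta>0$, the last term is negligible in both theorems. The variation increases with the interval, so it suffices to estimate it on $[0,2^n]$. The next lemma is a discrete form of the continuity of Lyons' extension \cite{Ly}.

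\begin{lemma}\label{lem:ext}
Let $2\le p<3$. Put $\Lambda_j=V_{p/j}(\Sig^{(j)}-\fW^{(j)};N)$ for $j=1,2$, and $\Lambda_j=(\sum_{k<N}|\fW^{(j)}(k,k+1)|^{p/j})^{j/p}$ for $j\ge3$. Then
\[
V_{p/\nu}(\Sig^{(\nu)}-\fW^{(\nu)};N)\le C\sum_{j=1}^\nu\Lambda_jR^{\nu-j},\qquad R=V_p(\cN^\xi;N)+\sum_{j=1}^\nu\Lambda_j^{1/j},
\]
where $C$ depends only on $p$ and $\nu$.
\end{lemma}
\begin{proof}
Let $\nu\ge3$. Dividing level $j$ by $R^j$, we may assume $R=1$. Take $\eta\in(0,1]$ with $\eta\ge\max_{j\le\nu}\Lambda_j$, and let $\Lambda_j(I)$ be the quantity $\Lambda_j$ computed on $I$. The function
\[
w(I)=V_p(\cN^\xi;I)^p+\sum_{j\le\nu}(\Lambda_j(I)/\eta)^{p/j}
\]
is superadditive and bounded by $\nu+1$. It suffices to prove
\[
|\Sig^{(j)}|+|\fW^{(j)}|+\eta^{-1}|\Sig^{(j)}-\fW^{(j)}|\le Cw^{j/p},\qquad j\le\nu .
\]
This is clear for $j=1,2$. For $j\ge3$ we use induction, and consider the sums of $\Sig^{(j)}$, $\fW^{(j)}$ and $\eta^{-1}(\Sig^{(j)}-\fW^{(j)})$ over a partition of $I$. For the partition into unit steps they are at most $w(I)^{j/p}$, because $\Sig^{(j)}(k,k+1)=0$. A partition into $m\ge2$ intervals has two adjacent ones whose union $I'$ satisfies $w(I')\le2w(I)/(m-1)$. By Chen's relation and the induction hypothesis, merging them changes each of the three sums by at most $C(w(I)/(m-1))^{j/p}$. These changes are summable in $m$, since $j>p$.
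\end{proof}

\subsection{Two modes of convergence}
The following notation lets us prove both parts of Theorem \ref{thm2} together. Let $2\le p<3$, let $A_n$ be events, and let $Y_n\ge0$ be random variables, $n\ge0$. For $p=2$ put
\[
\ell_n=\sqrt{\log(n+3)},\qquad\bP(A_n)=P\{A_n\text{ infinitely often}\},\qquad\bE Y_n=E\sup_nY_n .
\]
For $p>2$ put $\ell_n=1$ and
\begin{align*}
\bP(A_n)&=\limsup_nP(A_n)+E\limsup_n\frac1n\sum_{k<n}\bbI_{A_k},\\
\bE Y_n&=\sup_nEY_n+E\sup_n\frac1n\sum_{k<n}Y_k .
\end{align*}
These are functionals of whole sequences. In both cases $\bP$ is finitely subadditive, and it vanishes if a.s.\ only finitely many $A_n$ occur. The functional $\bE$ is countably subadditive and does not increase when zeros are inserted at the start of the sequence. Moreover $\bP\{Y_n>\lambda\}\le\bE Y_n/\lambda$.

We write $Y_n=o_\bP(1)$ if $\bP\{Y_n>\eta\}=0$ for all $\eta>0$, and $Y_n=O_\bP(1)$ if $\bP\{Y_n>\lambda\}\to0$ as $\lambda\to\infty$. These symbols obey the usual rules, and they are implied by their a.s.\ counterparts. Put $\sigma_n=2^{n/2}\ell_n$ and $I_n=[2^n,2^{n+1}]$. By Lemma \ref{lem:grid} and monotonicity in $p$, assertions (a) and (b) of Theorem \ref{thm2} follow from
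\begin{equation}\label{goal}
V_{p/\nu}(\Sig^{(\nu)}-\fW^{(\nu)};2^n)=o_\bP(\sigma_n^\nu),\qquad 2\le p<3 .
\end{equation}

We call a random sequence $x$ \emph{regular} if for every $p\in[2,3)$,
\begin{equation}\label{reg}
\bP\{V_p(\cN^x;2^n)>\lambda\sigma_n\}\le C_p\lambda^{-1/2},\qquad\lambda>0 .
\end{equation}
For this it is enough to have
\begin{equation}\label{block}
V_p(\cN^x;I_n)\le\sigma_nY_n^2\ \text{ for all large $n$ a.s.},\qquad\bE Y_n\le C .
\end{equation}
Indeed, subadditivity then gives $V_p(\cN^x;2^n)\le O(1)+\sigma_n(\sum_{k<n}2^{(k-n)/4}Y_k)^2$.

\subsection{Variation on a random clock}
Let $D_k\in\bbR^m$ be martingale differences for a filtration $(\cH_k)$. This means that $D_k$ is $\cH_{k+1}$-measurable and $E(D_k|\cH_k)=0$. Suppose that
\[
B^D(s,t)=\sum_{s\le k<t}\big(|D_k|^2+E(|D_k|^2|\cH_k)\big)
\]
is finite. We use the inequality of Bercu and Touati \cite{BT} in its maximal form:
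\begin{equation}\label{exp}
P\big(|S^D(s,t)|\ge a\text{ and }B^D(s,t)\le b\text{ for some }t\,\big|\,\cH_s\big)\le2m\,e^{-a^2/(2mb)} .
\end{equation}
It holds because $e^{u-u^2/2}\le1+u+u^2/2$, so that for $m=1$ the process $\exp(\lambda S^D-\lambda^2B^D/2)$ is a supermartingale.

\begin{lemma}\label{lem:clock}
Let $\frac12\le\kappa\le1$. Let $r=1/\kappa$ if $p=2$, and $r>1/\kappa$ if $p>2$. For each $n$ let $\omega_n$ be an adapted nondecreasing process on $I_n$ starting from $0$, and let $X_n(s,t)\ge0$ be $\cH_t$-measurable. Suppose that for all $s\in I_n$ and $v,z>0$,
\begin{multline}\label{tail}
P\big(X_n(s',t)>zv^\kappa\text{ for some }s\le s'\le t\text{ with }\omega_n(t)-\omega_n(s)\le v\,\big|\,\cH_s\big)\\
\le C_0e^{-z^2/C_0}.
\end{multline}
Then there are $\zeta_n\ge0$ such that $V_r(X_n;I_n)\le\ell_n\zeta_n$ on $\{\omega_n(2^{n+1})\le2\}$, and $\bE(\bbI_A\zeta_n)\le CP(A)^{3/4}$ for every event $A$. Here $C$ depends only on $C_0,\kappa,r$.
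\end{lemma}
\begin{proof}
Add $2^{-n}$ to each step of $\omega_n$. This preserves (\ref{tail}), and on the event in question $\omega_n\le3$. Consider the cells
\[
J=[i2^{-l},(i+2)2^{-l}),\qquad-2\le l<n,\quad0\le i\le3\cdot2^l,
\]
and put $Y(J)=|J|^{-\kappa}\max\{X_n(s,t):\omega_n(s),\omega_n(t)\in J\}$, with $\max\emptyset=0$. Conditioning on the first visit of $\omega_n$ to $J$ gives $P(Y(J)>z|\cH_{2^n})\le C_0e^{-z^2/C_0}$.

For $s<t$ the points $\omega_n(s),\omega_n(t)$ lie in one cell of length at most $4(\omega_n(t)-\omega_n(s))$. A cell serves in this way at most four intervals of a partition, and the lengths of the cells used, counted with multiplicity, add up to at most $12$.

If $p>2$, take $\zeta_n^r=4\sum_J|J|^{\kappa r}Y(J)^r$. Since $\sum_J|J|^{\kappa r}\le C$, we have $E(\zeta_n^4|\cH_{2^n})\le C$. The martingale $\sum_k(\zeta_k-E(\zeta_k|\cH_{2^k}))/(k+1)$ is therefore bounded in $L^4$. Doob's inequality and summation by parts give $\|\sup_nn^{-1}\sum_{k<n}\zeta_k\|_4\le C$.

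If $p=2$, then for every $K>0$,
\[
V_r(X_n;I_n)^r\le12(K\ell_n)^r+Z_n,\qquad Z_n=4\sum_J|J|\,Y(J)^r\,\bbI_{\{Y(J)>K\ell_n\}} .
\]
As $\sum_J|J|\le C(n+1)$, a large $K$ gives $\|Z_n\|_4\le C(n+1)^{-2}$. So $\zeta_n=(12K^r+Z_n)^{1/r}$ satisfies $\|\sup_n\zeta_n\|_4\le C$.

In both cases H\"older's inequality finishes the proof.
\end{proof}

\section{Variational norm estimates}\label{sec4}
\subsection{Martingales perturbed by coboundaries}
\begin{lemma}\label{lem:atoms}
For $i\ge1$ let $x^i_k=D^i_k+g^i_k-g^i_{k+1}$ be real sequences, where the $D^i_k$ are square integrable martingale differences for $(\cH_k)$ and $g^i_k$ is finite and $\cH_k$-measurable. Let $c_i\ge0$ with $\sum c_i\le1$, and let $e_i\in\bbR^d$ be unit vectors. Put
\[
x=\sum_ic_ix^ie_i,\qquad f^i_k=(x^i_k)^2+|x^i_kg^i_k|+B^{D^i}(k,k+1),\qquad f=\sum_ic_if^i ,
\]
and assume that each $f_k$ is integrable. Then $EV_\infty(\cN^x;N)^2\le CES^f(0,N)$. If $\limsup S^f(0,N)/N\le2$ a.s., then $x$ is regular. The constants depend only on $d$ and $p$.
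\end{lemma}
\begin{proof}
Fix $s$ and put
\[
R_i(t)=\max_{s\le k\le t}|S^{D^i}(s,k)|,\quad b_i(t)=R_i(t)+S^{f^i}(s,t)^{1/2},\quad b(t)^2=\sum_ic_ib_i(t)^2 .
\]

\emph{The first level.} We claim that
\begin{equation}\label{4.1}
|S^{x^i}(s,t)|+|g^i_t-g^i_s|\le Cb_i(t),\qquad|g^i_sS^{x^i}(s,t)|\le Cb_i(t)^2 .
\end{equation}
Let $h=S^{f^i}(s,t)^{1/2}$. The terms $|x^i_k|$ with $s\le k<t$ and $|g^i_k|>h$ add up to at most $h$. If other indices exist, let $s'$ and $t'$ be the first and the last of them. Then $|S^{x^i}(s',t')|\le2R_i(t)+2h$ and $|x^i_{t'}|\le h$. This bounds $S^{x^i}(s,t)$, and hence also $g^i_t-g^i_s=S^{D^i}(s,t)-S^{x^i}(s,t)$.

The second bound follows from the first if $|g^i_s|\le2\max_{s\le k\le t}|g^i_k-g^i_s|$. Otherwise $|g^i_s|\le2|g^i_k|$ throughout $[s,t]$, and so $|g^i_s|\sum_k|x^i_k|\le2h^2$.

\emph{The second level.} Fix $i,j$. Write $M_k=S^{D^i}(s,k)$ and $\delta^i_k=g^i_{k+1}-g^i_k=D^i_k-x^i_k$. Sums run over $s\le k<t$, and $\equiv$ means equality up to $O(b_i(t)^2+b_j(t)^2)$. Note that $\sum(\delta^i_k)^2\le2b_i(t)^2$. We have
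\[
S^{x^i,x^j}(s,t)=\sum S^{x^i}(s,k)D^j_k-\sum M_k\delta^j_k+\sum(g^i_k-g^i_s)\delta^j_k .
\]
Summation by parts gives $-\sum M_k\delta^j_k\equiv\sum(g^j_k-g^j_s)D^i_k$.

For the last sum we use the function $F(u,v)=u^3v/(u^2+v^2)$, with $F(0,0)=0$. It is homogeneous of degree two and smooth away from the origin, so $\nabla F$ is Lipschitz. The functions $\psi=-\partial_uF$ and $\chi=u-\partial_vF$ vanish for $u=0$ and for $v=0$, respectively. Therefore
\begin{equation}\label{4.2}
|\psi(u,v)|\le C|u|,\qquad|\chi(u,v)|\le C|v| .
\end{equation}
Let a subscript $k$ denote evaluation at $(g^i_k,g^j_k)$. Expanding $F_t-F_s$ by Taylor's formula, once step by step and once directly, we obtain $\sum(\nabla F_k-\nabla F_s)\cdot(\delta^i_k,\delta^j_k)\equiv0$. Hence
\[
\sum(g^i_k-g^i_s)\delta^j_k\equiv\sum(\psi_k-\psi_s)\delta^i_k+\sum(\chi_k-\chi_s)\delta^j_k .
\]
By (\ref{4.1}) and (\ref{4.2}),
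\[
\Big|\sum(\psi_k-\psi_s)x^i_k\Big|\le C\sum|g^i_kx^i_k|+C|g^i_sS^{x^i}(s,t)|\le Cb_i(t)^2,
\]
and similarly for $\chi$ and $x^j$. So we may replace $\delta^i,\delta^j$ by $D^i,D^j$. Altogether,
\[
S^{x^i,x^j}(s,t)\equiv\sum(H_kD^i_k+H'_kD^j_k),
\]
where $H_k,H'_k$ are $\cH_k$-measurable, do not depend on $t$, and are bounded by $C(b_i(k)+b_j(k))$. We sum this with the weights $c_ic_j\,e_i\otimes e_j$ and use the Cauchy--Schwarz inequality. This gives martingale differences $L_k$ such that
\begin{equation}\label{4.3}
\cN^x(s,t)^2\le Cb(t)^2+|S^L(s,t)|,\qquad B^L(k,k+1)\le Cb(k)^2f_k .
\end{equation}
By Chen's relation, $\cN^x(s',t)\le C\max(\cN^x(s,s'),\cN^x(s,t))$. The moment bound now follows from (\ref{4.3}) and the inequalities of Doob and Davis.

\emph{Tails.} We use the pathwise Doob inequality of \cite{ABPST}. Summation by parts gives $\sum R_i(k)(|M_{k+1}|-|M_k|)\le R_i(t)|M_t|-R_i(t)^2/2$. Consequently,
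\begin{align*}
R_i(t)^2&\le4M_t^2-4\sum R_i(k)(|M_{k+1}|-|M_k|)\\
&\le4\sum(D^i_k)^2+\sum\big(8M_k-4R_i(k)\operatorname{sgn}M_k\big)D^i_k .
\end{align*}
So $A(t)=\sum_ic_iR_i(t)^2$ satisfies $A(t)\le4S^f(s,t)+S^{L'}(s,t)$, where the martingale differences $L'_k$ have $B^{L'}(k,k+1)\le16A(k)f_k$.

Let $z\ge3$, and consider only times $t$ with $S^f(s,t)\le v$. At the first such time with $A(t)>z^2v$, we have $S^{L'}(s,t)\ge(z^2-4)v$ and $B^{L'}(s,t)\le16z^2v^2$. By (\ref{exp}), such a time exists with conditional probability at most $Ce^{-cz^2}$. If there is none, then $b(t)^2\le Cz^2v$ and $B^L(s,t)\le Cz^2v^2$. By (\ref{exp}) again, $|S^L(s,t)|\le z^2v$ for all these $t$, outside a further event of conditional probability at most $Ce^{-cz^2}$.

This proves (\ref{tail}) with $\kappa=\frac12$, $X_n=2^{-n/2}\cN^x$ and $\omega_n(t)=S^f(2^n,t)/(3\cdot2^n)$. Since a.s.\ $\omega_n(2^{n+1})\le2$ for large $n$, Lemma \ref{lem:clock} with $r=p$ gives (\ref{block}).
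\end{proof}

In particular, taking $g^i=0$ and rescaling, vector martingale differences with $\limsup B^D(0,N)/N\le C$ a.s.\ are regular, with constants depending only on $C,d,p$.

\subsection{Two norms for stationary sequences}
We return to the setting of Theorem \ref{thm2}. A function $D\in L^2$ is called a martingale difference if $D=\Pi_0D$. A real function $x$ is an \emph{atom of size at most $c$} if
\[
x=D+g-g\circ\vt,\qquad E(x^2+D^2+|xg|)\le c^2,
\]
for some martingale difference $D$ and some finite $\cG_0$-measurable $g$. Put
\[
\|z\|_*=\sum_{j\ge0}2^{-j/2}\|S^z(0,2^j)\|_2,\qquad\|\xi\|_{\rm I}=\inf\Big(\sum_ic_i+\|z\|_*\Big).
\]
The infimum is over all representations $\xi=\sum c_ix^ie_i+z$ with $c_i\ge0$, unit vectors $e_i$ and atoms $x^i$ of size at most $1$. For $\xi$ satisfying (H) put $\|\xi\|_{\rm II}=\sum_k\|\Pi_k\xi\|_2$. Both norms are defined in every dimension and satisfy $\|(\xi,\xi')\|\le\|\xi\|+\|\xi'\|$. For a martingale difference $D$, both are at most $C\|D\|_2$.

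\begin{proposition}\label{prop:key}
If $\|\xi\|_{\rm I}<1$ or $\|\xi\|_{\rm II}<1$, then $E\cN^\xi(0,N)^2\le CN$ and $\xi$ is regular. The constants depend only on $d$ and $p$.
\end{proposition}
\begin{proof}[Proof for the first norm]
Write $\xi=x+z$, where $x=\sum c_ix^ie_i$ and $\sum c_i+\|z\|_*\le1$. By the ergodic theorem, Lemma \ref{lem:atoms} applies to $x$. Put $a_j=2^{-j/2}\|S^z(0,2^j)\|_2+2^{-j}$, so that $\sum a_j\le3$. For an interval $J$ of length $2^j$ put
\[
\Phi(J)=a_j^{-1}|S^z(J)|^2+a_j|S^x(J)|^2 .
\]
Then $E\Phi(J)\le Ca_j2^j$. Let $U(I)$ be the sum of $\Phi(J)$ over the dyadic $J\subset I$.

By the Cauchy--Schwarz inequality, the values $|S^z(J)|$ over the maximal dyadic $J\subset I$ add up to at most $(6U(I))^{1/2}$. By (\ref{dyad}), each of $S^{x,z}(J)$, $S^{z,x}(J)$, $S^{z,z}(J)$ is bounded by $CU(J)$. Chen's relation now gives
\[
\cN^\xi(I)^2\le C\big(V_\infty(\cN^x;I)^2+U(I)\big).
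\]
This holds for every integer translate of the dyadic grid. Averaging over the translates, we may replace $U(I)$ by $S^\varphi(I)$, where $\varphi=\sum_j2^{-j}\Phi([0,2^j])$ has $E\varphi\le C$. The moment bound follows. Moreover,
\[
V_p(\cN^\xi;N)\le C\big(V_p(\cN^x;N)+S^\varphi(0,N)^{1/2}\big),
\]
and the ergodic theorem gives (\ref{reg}).
\end{proof}

For the second norm we need bounds for martingale transforms. Moment bounds of this kind, for noncritical exponents, are due to Friz and Zorin-Kranich \cite{FZ}.

\begin{proof}[Proof for the second norm]
Write $\Pi_j\xi=c_jx^j$ with $c_j=\|\Pi_j\xi\|_2$ and $\|x^j\|_2\le1$, and put $y^j=\sum_{i\le j}c_ix^i$. The sequence $x^j$ consists of martingale differences for $\cH_k=\cG_{k+j}$. For $y\in\{y^{j-1},y^j\}$ the sum $S^y(s,t)$ is $\cH_t$-measurable, so $S^{y,x^j}(s,\cdot)$ is a martingale. We have
\begin{equation}\label{4.4}
\begin{gathered}
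S^{\xi,\xi}=\sum_jc_j\big(S^{y^j,x^j}+S^{x^j,y^{j-1}}\big),\\
S^{x^j,y}=S^{x^j}\otimes S^y-(S^{y,x^j})^{\top}-S^{x^j\otimes y}.
\end{gathered}
\end{equation}
The moment bound follows from the inequalities of Doob and Davis.

Let $A_j$ be the least integer $a\ge0$ such that $B^{x^j}(I_n)\le4^a2^n$ for all $n$. The maximal ergodic theorem gives $P\{A_j=a\}\le C4^{-a}$. By (\ref{exp}), Lemma \ref{lem:clock} applies for each $j,a$ with $\kappa=\frac12$, $r=p$, $X_n=2^{-a-n/2}|S^{x^j}|$ and $\omega_n(t)=4^{-a}2^{-n}B^{x^j}(2^n,t)$. Hence
\[
Y_n:=\sigma_n^{-1}\sum_jc_jV_p(S^{x^j};I_n)\le\sum_{j,a}c_j2^a\bbI_{\{A_j=a\}}\zeta_n^{j,a},
\]
and $\bE Y_n\le C\sum_a2^a4^{-3a/4}\le C$.

Next, for integers $a,b\ge0$ and $y=y^j$, take
\[
X_n=\frac{|S^{y,x^j}|}{2^{a+b+n/2}\sigma_n},\qquad\omega_n(t)=\frac{B^{x^j}(2^n,t)}{4^a2^n}+\frac{V_p(S^y;[2^n,t])^p}{(2^b\sigma_n)^p}.
\]
If $\omega_n(t)-\omega_n(s)\le v$, then $B^{x^j}(s,t)\le4^a2^nv$, and $|S^y(s,k)|\le2^b\sigma_nv^{1/p}$ for $s\le k\le t$. Apply (\ref{exp}) to $S^{y,x^j}(s,\cdot)$ and to $S^{x^j}(s,\cdot)$, and use Chen's relation. This gives (\ref{tail}) with $\kappa=\frac12+\frac1p$, for which $r=p/2$ is admissible in Lemma \ref{lem:clock}. Choosing $a=A_j$ and the least $b\ge0$ with $Y_n\le2^b$, we get
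\begin{gather*}
\sum_jc_jV_{p/2}(S^{y^j,x^j};I_n)\le4\sigma_n^2(1+Y_n)^2Y'_n,\\
Y'_n=\sum_{j,a,b}c_j2^{a-b}\bbI_{\{A_j=a\}}\zeta_n^{j,a,b},\qquad\bE Y'_n\le C .
\end{gather*}
The same argument applies to $y^{j-1}$, and we enlarge $Y'_n$ to cover both cases. The products $S^{x^j}\otimes S^y$ in (\ref{4.4}) contribute at most $\sigma_n^2Y_n^2$. The diagonal terms contribute at most $\sum_{k<2^{n+1}}(\sum_jc_j|x^j_k|)^2$, which is a.s.\ below $3\cdot2^n$ for large $n$. Thus eventually $V_p(\cN^\xi;I_n)\le C\sigma_n(1+Y_n+Y'_n)^2$, which is (\ref{block}).
\end{proof}

\section{Projective and mixing conditions}\label{sec5}
\subsection{Decomposition into atoms}
\begin{lemma}\label{lem:dec}
Each of (MW) and (DR) implies $\|\xi\|_{\rm I}<\infty$.
\end{lemma}
\begin{proof}
We may take $d=1$.

\emph{Condition (MW).} We use averaged martingale approximants, as in \cite{WW}. Put
\[
D_{m,i}=\Pi_0S(-i,m-i),\qquad D_m=\frac1m\sum_{0\le i<m}D_{m,i}.
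\]
The sum $\sum_{i<m}D_{m,i}\circ\vt^i=\sum_{i<m}\Pi_iS(0,m)$ differs from $S(0,m)$ by at most $\Delta(m)$ in $L^2$. For $0\le i<i+k<m$,
\[
D_{m,i}-D_{m,i+k}=\Pi_0S(m-i-k,m-i)-\Pi_0S(-i-k,-i).
\]
The two terms have the norms of $\Pi_{i+k-m}S(0,k)$ and $\Pi_{i+k}S(0,k)$. By orthogonality, $\sum_i\|D_{m,i}-D_{m,i+k}\|_2^2\le2\Delta(k)^2$. Therefore
\[
\sum_i\|D_{m,i}-D_m\|_2^2=\frac1m\sum_{i<i'}\|D_{m,i}-D_{m,i'}\|_2^2\le2\max_{k\le m}\Delta(k)^2 .
\]
Since $\Delta$ is subadditive, it follows that
\[
\eta_j:=2^{-j/2}\|S^{\xi-D_{2^j}}(0,2^j)\|_2\le3\cdot2^{-j/2}\sum_{i\le j}\Delta(2^i),
\]
and so $\sum\eta_j<\infty$. Let $D^0=D_1$ and $D^j=D_{2^j}-D_{2^{j-1}}$. Comparing sums over $[0,2^j]$ gives $\|D^j\|_2\le\eta_j+2\eta_{j-1}$. With $m=2^j$ put
\[
x^j=\frac1m\sum_{k=0}^{m-1}D^j\circ\vt^{-k},\qquad g^j=\sum_{k=1}^{m-1}\Big(1-\frac km\Big)D^j\circ\vt^{-k}.
\]
Then $x^j=D^j+g^j-g^j\circ\vt$, $\|x^j\|_2=m^{-1/2}\|D^j\|_2$ and $\|g^j\|_2\le m^{1/2}\|D^j\|_2$. So $x^j$ is an atom of size at most $2\|D^j\|_2$. The remainder $z=\xi-\sum x^j$ satisfies
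\[
2^{-l/2}\|S^z(0,2^l)\|_2\le\eta_l+2\sum_j2^{-|j-l|/2}\|D^j\|_2 ,
\]
where we used the bound on $g^j$ for $j\le l$ and the bound on $x^j$ for $j>l$. Hence $\|z\|_*<\infty$.

\emph{Condition (DR).} We show that $\xi$ is itself an atom, assuming that it is not a.s.\ zero. Partial sums of the covariances are bounded, so $\|S(0,n)\|_2\le C\sqrt n$. Put
\[
g_m=\frac1m\sum_{n=1}^mE(S(0,n)|\cG_0),\qquad r_m=\frac1mE(S(1,m+1)|\cG_0).
\]
Then $\|g_m\|_2\le C\sqrt m$, $\|r_m\|_2\le C/\sqrt m$ and $E|\xi\cdot g_m\circ\vt|\le C$. Also $E(\xi+g_m\circ\vt|\cG_0)=g_m+r_m$. So $D_m=\xi+g_m\circ\vt-g_m-r_m$ is a martingale difference, and
\[
\|D_m\|_2^2=\|\xi+g_m\circ\vt\|_2^2-\|g_m+r_m\|_2^2\le C .
\]
By Mazur's lemma and then Koml\'os' theorem \cite{Ko}, we can pass to convex combinations of the triples $(D_m,g_m,r_m)$, and then to a subsequence, so that the following hold: $D_m\to D$ and $r_m\to0$ in $L^2$ and a.s., and $\xi\cdot g_m\circ\vt$ converges a.s.\ to an integrable limit.

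Now $g_m-g_m\circ\vt\to\xi-D$ a.s. So the set where $g_m$ has a finite limit is invariant. It has positive measure, because $g_m\circ\vt$ converges on $\{\xi\ne0\}$. By ergodicity, $g_m\to g$ a.s. Thus $\xi=D+g-g\circ\vt$, and $|\xi g|\le|\xi\cdot g\circ\vt|+|\xi||\xi-D|$ is integrable.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\|\cdot\|$ be one of the two norms, and let $\|\xi\|<\infty$. There is a martingale difference $D$ such that for every $\ve>0$,
\[
\xi=D+u-u\circ\vt+\ve w\qquad\text{for some }u\in L^2\text{ and some $w$ with }\|w\|\le1 .
\]
\end{lemma}
\begin{proof}
We first approximate $\xi$ by functions $D'+u-u\circ\vt$, allowing the martingale difference $D'$ to vary. For the second norm, the finite sums $\sum_{|k|\le m}\Pi_k\xi$ have this form. For the first norm it suffices to treat $z$ and a single atom.

Let $z_m=S^z(0,m)/m$ with $m=2^j$. Then $z-z_m$ is the coboundary of an $L^2$ function, and
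\[
\|S^{z_m}(0,n)\|_2\le\min\big(\|S^z(0,n)\|_2,\ n\|z_m\|_2\big).
\]
So $\|z_m\|_*\to0$ by dominated convergence.

Let $x=D'+g-g\circ\vt$ be an atom. Take the odd function $\phi$ whose derivative is $0$ on $[0,h]$, linear on $[h,2h]$ and $1$ beyond. Put $\delta=D'-x$ and $r=\phi(g+\delta)-\phi(g)-\phi'(g)\delta$. Then
\[
x_h:=\phi'(g)D'+\phi(g)-\phi(g)\circ\vt=\phi'(g)x-r .
\]
Since $g-\phi(g)$ is bounded, $x-x_h$ has the required form. Clearly $|r|\le|\delta|$. Also $|gr|\le2\delta^2$: if $|g|\le4h$ we use $|r|\le\delta^2/(2h)$, while if $|g|>4h$ then $r=0$ unless $|\delta|>|g|/2$. By dominated convergence, the size of the atom $x_h$ tends to $0$ as $h\to\infty$.

We have found $\xi_m=D_m+u_m-u_m\circ\vt$ with $\|\xi-\xi_m\|\to0$. By Proposition \ref{prop:key},
\[
\|D_m-D_{m'}\|_2=\lim_NN^{-1/2}\|S^{\xi_m-\xi_{m'}}(0,N)\|_2\le C\|\xi_m-\xi_{m'}\| .
\]
So $D_m$ converges to some $D$ in $L^2$, hence also in $\|\cdot\|$, and we may replace $D_m$ by $D$.
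\end{proof}

\subsection{Proofs of Corollary \ref{cor:mix} and Proposition \ref{prop:mix}}
Take $\cG_k=\cF_{-\infty,k-1}$. In case (iii), Rio's covariance inequality \cite{Rio93} gives $E|\xi_iE(\xi_i(n)|\cG_1)|\le4\int_0^{\alpha(n)}Q^2$, so (DR) holds.

The $\sigma$-algebras in Proposition \ref{prop:mix} need not be stationary. We therefore replace each of the two terms of $\Delta(n)$ by its supremum over the intervals $[a,a+n]$, $a\ge0$. Estimating term by term gives
\begin{equation}\label{5.1}
\Delta(n)\le C\sum_{l=0}^n\big(\beta(2,l)+\varpi_{K,2}(l)\big).
\end{equation}
So (i) implies (MW).

For $\rho$-mixing, split an interval of length $2m$ into halves, and project the sum over the second half on $\cF_{a+m/2,\infty}$. For even $m$ this gives
\[
\Delta(2m)\le\Delta(m)+\rho(m/2)\|S(0,m)\|_2+2m\beta(2,m/2).
\]
Conditioning the sum over the first half on $\cG_m$ gives
\[
\|S(0,2m)\|_2^2\le2\|S(0,m)\|_2^2+2\|S(0,m)\|_2\,\Delta(m).
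\]
In terms of $s_j=2^{-j/2}\|S(0,2^j)\|_2$ and $\delta_j=2^{-j/2}\Delta(2^j)$, we obtain
\[
\delta_{j+1}\le2^{-1/2}\delta_j+\rho(2^{j-1})s_j+C2^{j/2}\beta(2,2^{j-1}),\qquad s_{j+1}\le s_j+\delta_j .
\]
Under (ii), summation yields $s_{J+1}\le C+C\sum_{1\le j<J}\rho(2^{j-1})s_j$. By Gronwall's lemma $s_j$ is bounded, and then $\sum\delta_j<\infty$, which is (MW). Thus Corollary \ref{cor:mix} follows from Theorem \ref{thm2}.

Under the assumptions of Proposition \ref{prop:mix}, condition (\ref{2.2}) is clear, and the bounds above give $\Delta(2^j)\le C2^{j(1/2-c)}$. The analogue of $\Delta(n)$ in $L^K$ is $O(n)$. By interpolation, the analogue of $\Delta(2^j)$ in $L^q$ is $O(2^{j(1/2-c)})$ for some $q>2$ and a smaller $c$.

We finish with a dyadic martingale decomposition, as in \cite{PUW}. For $J=[a,b]$ put $M(J)=E(S(J)|\cG_b)-E(S(J)|\cG_a)$. As $J$ runs through the dyadic intervals of length $2^j$, the vectors $M(J)-M(J_-)-M(J_+)$ are martingale differences with $L^q$ norms $O(2^{j(1/2-c)})$. For $j=0$ the same is true of $M(J)$. All these vectors with $J\subset[0,2^n]$ add up to $M([0,2^n])$. By Burkholder's inequality,
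\[
\|S(0,2^n)\|_q\le C\sum_{j\le n}2^{(n-j)/2}2^{j(1/2-c)}\le C2^{n/2}.
\]
Binary expansion and stationarity give (\ref{2.3}). \qed

\section{Strong approximation under second moments}\label{sec6}
In this section we prove Theorem \ref{thm2}. For pairs $X=(X^1,X^2)$ and $Y=(Y^1,Y^2)$ put
\[
\varrho_n(X,Y)=\sum_{j=1,2}\sigma_n^{-j}V_{p/j}(X^j-Y^j;2^n).
\]
We write $X\approx Y$ if $\varrho_n(X,Y)=o_\bP(1)$ for every $p\in[2,3)$. This is an equivalence relation. Let $\bS^x_\Gamma(s,t)=(S^x(s,t),\,S^{x,x}(s,t)+(t-s)\Gamma)$ and $\bS^x=\bS^x_0$. By bilinearity, for $0<\ve\le1$,
\begin{equation}\label{6.1}
\varrho_n(\bS^{y+\ve w},\bS^y)\le\ve(Y_n+3Y_n^2),\qquad Y_n=\sigma_n^{-1}V_p(\cN^{(y,w)};2^n).
\end{equation}

\subsection{Removing a coboundary}
\begin{lemma}\label{lem:cob}
Let $x,y$ be regular, with $x_k=y_k+u_k-u_{k+1}$. Put $h_k=y_k\otimes u_{k+1}-u_k\otimes x_k$. Suppose that a.s.
\[
u_N=o(\sqrt N),\quad S^h(0,N)=N\Gamma'+o(N),\quad\sum_{k\le N}(|u_k|^2+|y_k|^2)=o(N\log\log N).
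\]
Then $\bS^x\approx\bS^y_{\Gamma'}$.
\end{lemma}
\begin{proof}
We have $(S^x-S^y)(s,t)=u_s-u_t$ and, by summation by parts,
\begin{equation}\label{6.2}
(S^{x,x}-S^{y,y})(s,t)=S^h(s,t)+u_s\otimes S^x(s,t)-S^y(s,t)\otimes u_t .
\end{equation}
For $p=2$, sum over a partition and use the Cauchy--Schwarz inequality, the third assumption and regularity. For $p>2$, the first two assumptions show that the difference at level $j$ has supremum $o_\bP(2^{nj/2})$. By regularity, its $p'/j$-variation is $O_\bP(2^{nj/2})$ for $2<p'<p$. Now apply (\ref{interp}).
\end{proof}

By Lemmas \ref{lem:dec} and \ref{lem:dense}, we can write $\xi=x+\ve w$ with $x=D+u-u\circ\vt$ and $0<\ve\le1$. After a fixed rescaling, Proposition \ref{prop:key} applies to $(x,w)$ with constants independent of $\ve$. By the ergodic theorem, Lemma \ref{lem:cob} gives $\bS^x\approx\bS^D_{\Gamma_\ve}$ with $\Gamma_\ve=Eh_0$. Taking expectations in (\ref{6.2}) and using the moment bound of Proposition \ref{prop:key}, we get
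\[
\limsup_N|N^{-1}E\Sig^{(2)}(0,N)-\Gamma_\ve|\le C\ve .
\]
Hence $\Gamma$ exists and $|\Gamma-\Gamma_\ve|\le C\ve$. Similarly $\|S^{\xi-D}(0,N)\|_2=o(\sqrt N)$, so $\vs=E\,D\otimes D$. Letting $\ve\to0$ and using (\ref{6.1}) and (\ref{reg}), we conclude that
\begin{equation}\label{6.3}
\bS^\xi\approx\bS^D_\Gamma .
\end{equation}

\subsection{Construction of the Brownian motion}
Let $\pi_m$ be the conditional law of $m^{-1/2}S^D(0,m)$ given $\cG_0$. By the conditional central limit theorem for stationary ergodic martingale differences \cite{DM}, the characteristic function of $\pi_m$ converges at each point, in probability, to that of the Gaussian law $N(0,\vs)$. By the ergodic theorem, its second moment converges to $\operatorname{tr}\vs$ in $L^1$. So the squared quadratic Wasserstein distance from $\pi_m$ to $N(0,\vs)$ tends to $0$ in probability and is uniformly integrable. Its expectation $\eta_m$ therefore tends to $0$.

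Take the product of our system with the shift on i.i.d.\ uniform variables $U_k$, and adjoin $U_j$, $j<k$, to $\cG_k$. Using $U_0$ and a measurable choice of optimal couplings \cite[Corollary 5.22]{Vi}, we obtain a $\cG_m$-measurable vector $G^m$. It is independent of $\cG_0$, has law $N(0,m\vs)$, and satisfies $E|S^D(0,m)-G^m|^2=m\eta_m$. For $I=[a,a+m]$ put
\[
G_I=G^m\circ\vt^a,\qquad F_I=|S^D(I)-G_I|^2+E\big(|S^D(I)-G_I|^2\,\big|\,\cG_a\big).
\]
For any deterministic partition of $[0,\infty)$ into blocks $I$, the $G_I$ are independent. Adding independent Brownian bridges, we obtain a Brownian motion $\cW$ with these increments. Put $\gamma_k=\cW(k+1)-\cW(k)$. The law of the sequence $\gamma$ does not depend on the partition.

We claim that the partition can be chosen so that a.s., for $y=D$ and $y=\gamma$,
\begin{equation}\label{6.4}
\sum_{I\subset[0,N]}F_I,\qquad\Big|\sum_{I\subset[0,N]}S^{y,y}(I)\Big|,\qquad\max_{I\subset[0,N]}S^{|y|}(I)^2\qquad\text{are all }o(N).
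\end{equation}
First consider blocks of a constant length $m$, and divide the three expressions by $N$. By the ergodic theorem for $\vt^m$, the first has an a.s.\ limit with mean $2\eta_m$. The other two tend to $0$, because the $S^{y,y}(I)$ are stationary integrable martingale differences and $S^{|y|}(I)\in L^2$.

Choose increasing powers of two $m_i$ with $\sum\eta_{m_i}<\infty$, so that the limits for $m=m_i$ tend to $0$ a.s. Then choose increasing powers of two $N_i$ with $\log\log N_i\ge m_i^3$. Take them so large that, with probability at least $1-2^{-i}$, each ratio for the length $m_i$ stays within $1/i$ of its limit for all $N\ge N_i$. Use blocks of length $m_i$ on $[N_i,N_{i+1}]$, and unit blocks before $N_1$.

The contribution of $[N_i,N_{i+1}]$ to an expression in (\ref{6.4}) is bounded by two values of its constant length version, taken at times between $N_i$ and $\min(N_{i+1},N)$. The $N_i$ grow at least geometrically, so the Borel--Cantelli lemma gives (\ref{6.4}).

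\subsection{Completion of the proof}
For $y=D$ or $y=\gamma$, let $\bar y_k=S^y(I)$ if $k+1$ is the right end of a block $I$, and $\bar y_k=0$ otherwise. Let $a(k)$ be the last partition point not exceeding $k$. Then $\bar D$ and $\bar\gamma$ are martingale differences for the same filtration $\cH_k=\cG_{a(k)}$. By (\ref{6.4}) and the identity $|G_I|^2=S^{|\gamma|^2}(I)+2\operatorname{tr}S^{\gamma,\gamma}(I)$, a.s.
\[
B^{\bar D-\bar\gamma}(0,N)=o(N),\qquad B^{\bar\gamma}(0,N)=2N\operatorname{tr}\vs+o(N).
\]
By Lemma \ref{lem:atoms}, $(\bar\gamma,(\bar D-\bar\gamma)/\ve)$ is regular with constants independent of $\ve$. So (\ref{6.1}) gives $\bS^{\bar D}\approx\bS^{\bar\gamma}$.

Next, $\bar y_k=y_k+u_k-u_{k+1}$ with $u_k=S^y(a(k),k)$, and both $y$ and $\bar y$ are regular. We check the remaining assumptions of Lemma \ref{lem:cob} with $\Gamma'=0$. The first follows from (\ref{6.4}). At a partition point $N$, (\ref{6.2}) gives $S^h(0,N)=-\sum_{I\subset[0,N]}S^{y,y}(I)$, while $S^{|h|}(I)\le2S^{|y|}(I)^2$ for each block. So the second assumption also follows from (\ref{6.4}). For $N_i\le N<N_{i+1}$ we have
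\[
\sum_{k\le N}|u_k|^2\le m_i^2\sum_{k<N}|y_k|^2=O\big(N(\log\log N)^{2/3}\big),
\]
which gives the third. Hence $\bS^D\approx\bS^{\bar D}\approx\bS^{\bar\gamma}\approx\bS^\gamma$.

Finally, $\fW^{(1)}=S^\gamma$, and $\fW^{(2)}(s,t)-S^{\gamma,\gamma}(s,t)-(t-s)\Gamma$ is a sum of i.i.d.\ centered integrable terms. On $[0,N]$ its $1$-variation is $O(N)$ and its supremum is $o(N)$, a.s. Together with (\ref{interp}) and (\ref{6.3}), this yields
\[
(\Sig^{(1)},\Sig^{(2)})\approx\bS^\gamma_\Gamma\approx(\fW^{(1)},\fW^{(2)}).
\]
In Lemma \ref{lem:ext} with $N=2^n$ we thus have $\Lambda_j=o_\bP(\sigma_n^j)$ for $j=1,2$. For $j\ge3$ the strong law gives $\Lambda_j=O(2^{nj/p})=o(\sigma_n^j)$ a.s., including when $p=2$. Since $\xi$ is regular, $R=O_\bP(\sigma_n)$. This proves (\ref{goal}), and Theorem \ref{thm2} follows. \qed

\section{Strong approximation with polynomial rates}\label{sec7}
Here we prove Theorem \ref{thm1}. We may assume $q\le3$, and we take $N=2^n$ with $n\ge1$. Splitting intervals into maximal dyadic ones and using (\ref{dyad}), we obtain $V_2(\cN^\xi;N)^2\le Cn\sum_J|S(J)|^2$, where $J$ runs over the dyadic subintervals of $[0,N]$. By (\ref{2.3}),
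\begin{equation}\label{7.1}
\|V_2(\cN^\xi;N)\|_q\le Cn\sqrt N .
\end{equation}
The same bound holds for $\max(|\fW^{(1)}|,|\fW^{(2)}|^{1/2})$, since $\fW^{(2)}-S^{\gamma,\gamma}$ is a sum of i.i.d.\ terms with all moments.

\subsection{The matrices $\vs$ and $\Gamma$}
Fix $\eta>0$ with $(1-\eta)(\frac12+\delta)>\frac12$. For $I=[a,b]\subset[0,\infty)$ of length at most $m$, put $l=[m^{1-\eta}]$ and
\[
\tilde S(I)=E\big(S(a+2l,b-2l)\,\big|\,\cF_{a+l,b-l}\big),
\]
with $\tilde S(I)=0$ if $b-a\le4l$. The difference $S(I)-\tilde S(I)$ is at most $C\sqrt l+2m\beta(1,l)$ in $L^1$ and at most $C\sqrt m$ in $L^q$. Hence
\begin{equation}\label{7.2}
\|S(I)-\tilde S(I)\|_2\le Cm^{1/2-c}.
\end{equation}
For adjacent intervals $I,I'$ of length at most $m$, the covariance inequality for strong mixing now gives $|E\,S(I)\otimes S(I')|\le Cm^{1-c}$. So $a_m=E\Sig^{(2)}(0,m)$ satisfies
\[
|a_{m+m'}-a_m-a_{m'}|\le C(m+m')^{1-c}.
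\]
Therefore $\lim_j2^{-j}a_{2^jm}$ exists, is additive in $m$, and is within $Cm^{1-c}$ of $a_m$. That is,
\begin{equation}\label{7.3}
a_m=m\Gamma+O(m^{1-c}),\qquad E\,S(0,m)^{\otimes2}=m\vs+O(m^{1-c}),
\end{equation}
where $\vs=E\,\xi(0)^{\otimes2}+\Gamma+\Gamma^\top$.

\subsection{Supremum norm estimates for sums}
Let $|I|=m$ be a power of two, and split $I$ into $k\le\sqrt m$ equal parts. By (\ref{7.2}) and mixing, the characteristic function of $S(I)/\sqrt m$ at $w$ differs from the product over the parts by at most $Ck(1+|w|)m^{-c}$. By (\ref{2.3}) and (\ref{7.3}), each factor is within $C(|w|^2m^{-c}/k+|w|^qk^{-q/2})$ of $e^{-\langle\vs w,w\rangle/(2k)}$. Let $k$ be of the order of a small power of $m$. Using (\ref{7.2}) and mixing once more, we get
\[
E\Big|E\big(e^{i\langle w,\tilde S(I)\rangle/\sqrt m}\,\big|\,\cF_{-\infty,a}\big)-e^{-\langle\vs w,w\rangle/2}\Big|\le C(1+|w|)^3m^{-c}.
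\]

We apply the theorem of Berkes and Philipp \cite[Theorem 1]{BP}, which states the following. Let $X_k\in\bbR^d$ be an adapted sequence. Suppose that the conditional characteristic function of $X_k$ given the past is within $\lambda_k$, in $L^1$, of that of a law $G$ for $|w|\le K_k$, where $K_k\ge10^8d$. Then there is a coupling with independent $G$-distributed vectors $Y_k$ such that $P\{|X_k-Y_k|\ge\theta_k\}\le\theta_k$ for $k\geq2$, where
\[
\theta_k=16dK_k^{-1}\log K_k+4\lambda_k^{1/2}K_k^d+G\{|x|\ge K_k/4\}.
\]

Split each $I_j$ into $k_j=2^{[\kappa j]}$ blocks of length $m_j=2^j/k_j$, where $0<\kappa<\frac12$. Apply the theorem to the vectors $\tilde S(I)/\sqrt{|I|}$, with $K$ a small power of $|I|$, ignoring finitely many initial blocks. We complete the Gaussian vectors to a Brownian motion $\cW$, and realize it together with $\xi$ by \cite[Lemma A1]{BP}. The $L^q$ bounds and (\ref{7.2}) give
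\[
\|S(I)-\fW^{(1)}(I)\|_2\le C|I|^{1/2-c_0}
\]
for all blocks, with $c_0$ independent of $\kappa$. Bounding the oscillations inside blocks by (\ref{7.1}), we obtain for small $\kappa$ and some $c_1>0$,
\begin{align}
\|V_\infty(\Sig^{(1)}-\fW^{(1)};N)\|_2&\le C+C\sum_{j<n}\big(k_jm_j^{1/2-c_0}+(j+1)k_j^{1/q}m_j^{1/2}\big)\notag\\
&\le CN^{1/2-c_1}.\label{7.4}
\end{align}

\subsection{Supremum norm estimates for iterated sums}
Split $[0,N]$ into $k=2^{[\kappa'n]}$ blocks $J_i=[im,(i+1)m]$. Here $\kappa'>0$ is so small that $k\le N^{c_1/2}$ and $k\alpha(m)\le C$. By Chen's relation,
\[
\Sig^{(2)}(0,jm)-jm\Gamma=\sum_{i<j}S(0,im)\otimes S(J_i)+m\sum_{i<j}Y_i,\qquad Y_i=m^{-1}\Sig^{(2)}(J_i)-\Gamma,
\]
and there is a similar formula for $\fW^{(2)}$. By (\ref{7.4}), the maximum over $j$ of the difference between the first sums is at most $CkN^{1-c_1}$ in $L^1$. For $\fW^{(2)}$, the maximum of the second term is at most $Cm\sqrt k$ in $L^2$.

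To treat the $Y_i$, put $\tilde\xi(t)=E(\xi(t)|\cF_{(i-1)m,(i+2)m})$ for $im\le t<(i+1)m$. For $J\subset J_i$, the sum $S^{\xi-\tilde\xi}(J)$ is at most $2|J|\beta(1,m)\le C|J|^{1/2}m^{-\delta}$ in $L^1$, and at most $C|J|^{1/2}$ in $L^q$. So it is at most $C|J|^{1/2}m^{-c}$ in $L^2$. By (\ref{dyad}),
\[
\|\Sig^{(2)}(J_i)-S^{\tilde\xi,\tilde\xi}(J_i)\|_1\le Cnm^{1-c},\qquad\|S^{\tilde\xi,\tilde\xi}(J_i)\|_{q/2}\le Cnm .
\]
Let $Y_i'$ be $m^{-1}S^{\tilde\xi,\tilde\xi}(J_i)$, truncated at the level $k^{1/4}$ and then centered. These bounds and (\ref{7.3}) give $\|Y_i-Y_i'\|_1\le CN^{-c}$.

If $|i-i'|\ge4$, the covariance of $Y'_i$ and $Y'_{i'}$ is at most $Ck^{1/2}\alpha(m)$. Thus a sum of $j$ consecutive $Y_i'$ has second moment at most $Cjk^{1/2}$. The Rademacher--Menshov inequality gives $\|\max_j|\sum_{i<j}Y'_i|\|_2\le Cnk^{3/4}$.

By (\ref{7.1}), $\max_iV_\infty(\cN^\xi;J_i)$ is at most $Cnk^{1/q}\sqrt m\le CN^{1/2-c}$ in $L^q$, and likewise for $\fW$. Chen's relation therefore extends our estimates from the points $jm$ to all intervals:
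\begin{equation}\label{7.5}
\|V_\infty(\Sig^{(2)}-\fW^{(2)};N)\|_1\le CN^{1-c}.
\end{equation}

\subsection{All orders}
Let $r=1+q/2$ and $2<p<3$. For $j=1,2$, interpolating (\ref{7.4}) and (\ref{7.5}) with (\ref{7.1}) gives $\|V_\infty(\Sig^{(j)}-\fW^{(j)};N)\|_{r/j}\le CN^{j/2-c}$. By (\ref{interp}) and (\ref{7.1}), the quantities in Lemma \ref{lem:ext} satisfy
\[
\|\Lambda_j\|_{r/j}\le CN^{j/2-c_2(1/2-1/p)}
\]
for $j=1,2$, with $c_2\in(0,1]$ independent of $p$. This also holds for $j\ge3$, where the left side is $O(N^{j/p})$. Hence $\|R\|_r\le Cn\sqrt N$. Lemma \ref{lem:ext} and H\"older's inequality give
\[
\|V_{p/\nu}(\Sig^{(\nu)}-\fW^{(\nu)};N)\|_{r/\nu}\le Cn^\nu N^{\nu/2-c_2(1/2-1/p)}.
\]
The Borel--Cantelli lemma along $N=2^n$ yields the corresponding a.s.\ bound with $c_2/2$. Lemma \ref{lem:grid} now gives (\ref{2.4}) for $p<3$. Larger $p$ follow by monotonicity, after decreasing $c$. \qed

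\section{The counterexample}\label{sec8}
We prove Theorem \ref{thm3}. Identify $\bbR^2$ with the complex plane. Let $\zeta_k$ be i.i.d.\ standard complex Gaussian variables, and let $\cF_{m,n}$ be generated by $\zeta_m,\dots,\zeta_n$. We take a linear process whose coefficients sum along a convergent spiral of infinite area. For $k\ge0$ put
\[
t_k=1+\sum_{l=1}^k\frac{\epsilon(l)}l,\qquad A_k=1+t_k^{-1/4}e^{it_k},
\]
and put $A_k=0$ for $k<0$. Define
\[
a_k=A_k-A_{k-1},\qquad\xi(n)=\sum_{k\ge0}a_k\zeta_{n-k}.
\]
Then $A_k\to1$, and $|a_k|\le2\epsilon(k)/k$ for $k\ge1$. This gives the bounds on $\beta$ and on $\Pi_{-n}\xi$. By (\ref{5.1}), it also gives the bound on $\Delta$ stated after the theorem.

The Gaussian process $Z(n)=S^{\xi-\zeta}(0,n)$ has stationary increments, and
\[
E|Z(n)|^2=\sum_{0\le k<n}|A_k-1|^2+\sum_{k\ge0}|A_{k+n}-A_k|^2=o(n),
\]
because $|A_{k+n}-A_k|\le2n\epsilon(n)/k$ for $k>n$. This completes (i). Dyadic chaining gives
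\[
\Big\|\max_{k\le2^n}|Z(k)|\Big\|_4\le\sum_{j\le n}2^{(n-j)/4}\|Z(2^j)\|_4=o(2^{n/2}).
\]
By Gaussian concentration and the Borel--Cantelli lemma, this maximum is $o(\sqrt{2^n\log n})$ a.s. So (ii) holds for a Brownian motion with increments $\zeta_k$.

Finally,
\[
E\,\overline{S(0,n)}\,\xi(n)=\sum_{k\ge0}a_k\overline{(A_{k-1}-A_{k-n-1})}=\sum_{k=1}^na_k\overline{A_{k-1}}+O(1),
\]
since the terms with $k>n$ are $O(\min(1/k,n/k^2))$. The imaginary part of the last sum equals
\[
\operatorname{Im}(A_n-A_0)+\sum_{k=1}^n(t_{k-1}t_k)^{-1/4}\sin(t_k-t_{k-1}),
\]
which tends to $+\infty$. Therefore the difference of the two off-diagonal entries of $\bbS_N^{(2)}(0,1)$,
\[
L_N=N^{-1}\operatorname{Im}\sum_{n<N}\overline{S(0,n)}\,\xi(n),
\]
has $EL_N\to\infty$. As $L_N$ is a quadratic form in Gaussian variables, $\|L_N\|_4\le3\|L_N\|_2$. The Paley--Zygmund inequality gives $P\{|L_N|\ge EL_N/2\}\ge c$, which proves (iii). \qed

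\end{document}
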